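\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Uniform Divergence Rates for Linear Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A divergent rational linear recurrence sequence of low order and dominant
modulus $\rho>1$ is known to grow at least like $\rho^n/n^d$, where $d$ is
polynomial in the bit size of the sequence. We show that at order at most~$5$
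every $d>16$ works for all such sequences, and that no $d<4$ does. For simple
sequences whose dominant roots satisfy at most one multiplicative relation, we
obtain an exponent that depends only on the order. Unlike the earlier bounds,
ours involve a constant that we cannot compute.
\end{abstract}

\section{Introduction}

Linear recurrence sequences (LRS) describe the variables of linear loops, the
transition probabilities of Markov chains, and many other discrete processes.
One often needs to know whether such a quantity grows without bound, and how
quickly. This paper is about the second question.

A sequence $\uu=\langle u_n\rangle$ of rationals is a \emph{rational LRS of
order $k$} if
\[
u_{n+k}=a_1u_{n+k-1}+\dots+a_ku_n+a_{k+1}
\]
for fixed rationals $a_i$. We allow $a_{k+1}\ne0$ throughout, and write
$\|\uu\|$ for the bit size of the coefficients and initial values. The LRS is
\emph{simple} if $x^k-a_1x^{k-1}-\dots-a_k$ has no repeated zero. For large $n$
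we have
\[
u_n=\sum_\gamma P_\gamma(n)\gamma^n
\]
with distinct non-zero algebraic numbers $\gamma$ and non-zero polynomials
$P_\gamma$. We call the $\gamma$ the \emph{roots} of $\uu$, and
$1+\deg P_\gamma$ the \emph{multiplicity} of $\gamma$. The roots of largest
modulus $\rho$ are \emph{dominant}. The LRS \emph{diverges} if $u_n\to+\infty$.
It is \emph{non-degenerate} if no quotient of two distinct roots is a root of
unity. Every LRS splits into non-degenerate ones along arithmetic progressions,
and our results apply to each piece.

For non-degenerate LRS with $\rho>1$, Evertse~\cite{Eve} and van der Poorten
and Schlickewei~\cite{PS} proved that $|u_n|\ge\rho^{(1-\varepsilon)n}$ for
large $n$. Thresholds for bounds of this kind have recently become computable,
through work of Baccetti~\cite{Bac} and of He and Jian~\cite{HJ} that builds on
OpenAI's results on Vojta's conjecture. These bounds lose an exponential factor.
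At low orders the loss is known to be only polynomial.

\begin{theorem}[Almagor, Chapman, Hosseini, Ouaknine and Worrell~\cite{ACH}]
\label{thm:old}
Divergence is decidable in polynomial time for rational LRS of order at
most~$5$, and for simple rational LRS of order at most~$8$. For a divergent
non-degenerate instance with $\rho>1$, one can compute in polynomial time
$a>0$, $d$ and $N$ such that $u_n>a\rho^n/n^d$ for all $n>N$.
\end{theorem}

For $\rho=1$ the bounds of~\cite{ACH} already have the right order of
magnitude. For $\rho>1$ their exponent is $d=\|\uu\|^{O(1)}$. It comes from the
Baker--W\"ustholz theorem~\cite{BW}, and grows with the heights of the roots
and of the initial values. Our results remove this dependence.

\begin{tcolorbox}
Let $\uu$ be a divergent non-degenerate rational LRS with $\rho>1$. Then
$u_n>\rho^n/n^d$ for all large $n$, where one can take:
\begin{itemize}
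\item any $d>16$ at order at most $5$, and any $d>4$ at order at most $4$;
\item $d$ depending only on the order, if the dominant roots have
multiplicity one and satisfy at most one multiplicative relation;
\item $d$ an absolute constant for simple LRS of order at most $8$, except in
one family, where $d=O(\|\uu\|)$.
\end{itemize}
\end{tcolorbox}

The precise statements are Theorems~\ref{thm:five} and~\ref{thm:general} and
Corollary~\ref{cor:eight}. The numbers $16$ and $4$ are within factors $4$ and
$2$ of the best possible ones. As in Roth's theorem, the proof does not say how
large $n$ must be, so Theorem~\ref{thm:old} remains the tool for computing
explicit constants.

We replace Baker's bound by a lower bound for $|\lambda^n-\zeta|$ whose
exponent depends only on degrees (Theorem~\ref{thm:powers}). The method is that
of OpenAI's proof that $\pi$ has irrationality exponent~$2$~\cite{OAI}. Liu,
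Jiang and Zhang~\cite{LJZ} extended it to logarithms of positive rationals.
G.~V.~Chudnovsky~\cite{Chu} and G.~V. and D.~V.~Chudnovsky~\cite{CC} extended
it to linear forms in logarithms of rational and of algebraic numbers. The idea
that the exponent can be freed from the heights belongs to these works. We need
points on the unit circle, the period $2\pi i$, and a separate error for each
logarithm and each embedding, and we prove that version in full.

\section{Preliminaries}

\subsection{Linear Recurrence Sequences}
\label{sec:lrs}

Let $\uu$ be a non-degenerate rational LRS of order at most $k$ with $\rho>1$.
The multiplicities of its roots other than $1$ add up to at most $k$. Every
automorphism $\sigma$ of $\overline\QQ$ permutes the roots, and
$\sigma P_\gamma=P_{\sigma\gamma}$. In particular $P_\gamma$ has coefficients
in $\QQ(\gamma)$.

Suppose that $\uu$ diverges. By a lemma of Braverman~\cite{Bra}, a real sum
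$\sum_j c_j\omega_j^n$, with $c_j\neq0$ and distinct $\omega_j\ne1$ of modulus
one, is below some negative constant infinitely often. Hence $\rho$ is a root,
no dominant root has larger multiplicity, and $-\rho$ is not a root. Suppose
that $\rho$ has multiplicity at least $2$. If another dominant root has the
same multiplicity then $k\ge6$. If none does, then $u_n\ge a\rho^n$ for some
$a>0$ and all large $n$.

So at order at most $5$ we need only consider dominant roots of multiplicity
one. Write them as $\rho$ and $\rho\lambda_j^{\pm1}$ for $1\le j\le m$. Then
\begin{equation}\label{eq:form}
\frac{u_n}{\rho^n}=F(\lambda_1^n,\dots,\lambda_m^n)+r(n),\qquad
F(z)=A+\sum_{j=1}^m\bigl(C_jz_j+\overline{C_j}z_j^{-1}\bigr),
\end{equation}
where $C_j\ne0$ and $r(n)$ decays exponentially. Put
\[
L=\{v\in\ZZ^m:\lambda_1^{v_1}\cdots\lambda_m^{v_m}=1\},\qquad
\TT=\{z\in\CC^m:|z_j|=1,\ z^v=1\text{ for all }v\in L\}.
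\]
No $\lambda_j$ is a root of unity, so $L$ has rank at most $m-1$ if $m\ge1$.
By Kronecker's theorem~\cite{Cas}, every tail of the sequence
$(\lambda_1^n,\dots,\lambda_m^n)$ is dense in $\TT$. Divergence therefore gives
$\min_\TT F\ge0$. If the minimum is positive, then again $u_n\ge a\rho^n$ for
large $n$. We call $\uu$ \emph{critical} if $\min_\TT F=0$. In that case
$m\ge1$.

\begin{lemma}\label{lem:galois}
If $k\le5$ and $m\ge1$ in~\eqref{eq:form}, then $\rho\in\QQ$, and all
conjugates of dominant roots are dominant.
\end{lemma}

\begin{proof}
Put $\gamma_j=\rho\lambda_j$, so that
$(\sigma\rho)^2=\sigma\gamma_j\cdot\sigma\overline{\gamma_j}$ for every
automorphism $\sigma$. If $\sigma\rho$ is dominant, then $\sigma$ permutes the
dominant roots. It then fixes their product $\rho^{2m+1}$, and non-degeneracy
gives $\sigma\rho=\rho$.

It remains to exclude a non-dominant conjugate $\rho'=\sigma\rho$. For each
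$j$, one of $\sigma\gamma_j$ and $\sigma\overline{\gamma_j}$ would be
non-dominant too. This gives $m+1$ irrational non-dominant roots, so
$3m+2\le5$. Thus $m=1$, and the roots other than $1$ are
$\rho,\rho',\gamma_1,\overline{\gamma_1}$ and a third conjugate $\gamma'$ of
$\gamma_1$. By the first paragraph $\rho$ is not conjugate to $\gamma_1$. So
$\rho$ has degree $2$ and $\gamma'$ has degree $3$. But
$\gamma'\rho^2=\gamma'\gamma_1\overline{\gamma_1}$ is rational, a
contradiction.
\end{proof}

\subsection{Mathematical Tools}

\paragraph{Powers on the Unit Circle.}
The following theorem is proved in Section~\ref{sec:powers}.

\begin{theorem}\label{thm:powers}
Let $\lambda,\zeta$ be algebraic numbers of modulus $1$, with $\lambda$ not a
root of unity. Put
\[
\tau(\lambda,\zeta)=2\,\bigl([\QQ(\lambda):\QQ]-1\bigr)\,
[\QQ(\lambda,\zeta):\QQ(\lambda)].
\]
For every $\tau>\tau(\lambda,\zeta)$ we have $|\lambda^n-\zeta|>n^{-\tau}$ for
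all large $n$.
\end{theorem}

Note that $\tau(\lambda,\zeta)\le2[\QQ(\lambda,\zeta):\QQ]$. Since
$|\lambda^{2n}-\zeta^2|\le2|\lambda^n-\zeta|$, the conclusion also holds for
every $\tau>\tau(\lambda,\zeta^2)$.

\paragraph{Heights.}
We write $h$ for the absolute logarithmic Weil height. It is invariant under
conjugation, and $h(\omega\lambda^a)=|a|h(\lambda)$ if $\omega$ is a root of
unity. By Northcott's theorem, $h$ has a positive lower bound on the non-zero
algebraic numbers of bounded degree that are not roots of unity.

\paragraph{Uniform Asymptotics.}
Let $\RR_{\rm an}$ be the real field with restricted analytic functions. It is
o-minimal and polynomially bounded, so the following is a case
of~\cite[Prop.~5.2]{Mil}.

\begin{lemma}[Miller]\label{lem:miller}
Let $\varphi_p:(0,1)\to\RR$ be a family of functions definable in
$\RR_{\rm an}$. There is a finite set $E\subset\QQ$ such that each $\varphi_p$
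either vanishes near $0$, or satisfies $\varphi_p(s)\sim cs^e$ as $s\to0$ for
some $c\ne0$ and $e\in E$.
\end{lemma}

\section{Divergence}

Section~\ref{sec:upper} proves the uniform bounds. Section~\ref{sec:limits}
examines how far they could be improved.

\subsection{Divergence Rates are Uniform}
\label{sec:upper}

\begin{theorem}\label{thm:five}
Let $\uu$ be a divergent non-degenerate rational LRS of order at most $5$ with
$\rho>1$. For every $\varepsilon>0$ we have $u_n>\rho^n/n^{16+\varepsilon}$ for
all large $n$. At order at most $4$, the number $16$ can be replaced by $4$.
\end{theorem}

In particular, with the threshold $N$ that Theorem~\ref{thm:old} computes in
polynomial time, there is an $a>0$ such that $u_n>a\rho^n/n^{17}$ for all
$n>N$. Only $a$ is left uncomputed.

\begin{theorem}\label{thm:general}
For every $k$ there is a constant $d_k$ with the following property. Let $\uu$
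be a divergent non-degenerate rational LRS of order at most $k$ with $\rho>1$,
whose dominant roots have multiplicity one. Then $u_n>\rho^n/n^d$ for all large
$n$, where
\begin{enumerate}
\item $d=d_k$ if $L$ has rank at most $1$;
\item $d=d_k\|\uu\|$ if $L$ has rank $m-1$.
\end{enumerate}
\end{theorem}

A simple LRS of order at most $8$ has $m\le3$, so one of the two parts always
applies to it.

\begin{corollary}\label{cor:eight}
For simple LRS of order at most $8$, the exponent in Theorem~\ref{thm:general}
is an absolute constant unless $m=3$ and $L$ has rank $2$. In that case it is
$O(\|\uu\|)$.
\end{corollary}

By Section~\ref{sec:lrs} we may assume in both theorems that $\uu$ is critical.
Since $r(n)$ decays exponentially, it suffices to bound
$F_n:=F(\lambda_1^n,\dots,\lambda_m^n)$ from below. We say that \emph{the
exponent $d$ is valid} if $F_n>n^{-d-\varepsilon}$ for every $\varepsilon>0$
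and all large $n$.

We begin with a reduction for $L$ of rank $m-1$. The group generated by the
$\lambda_j$ then has rank one. So it contains an element $\lambda$ and roots of
unity $\omega_j$ with
\begin{equation}\label{eq:rankone}
\lambda_j=\omega_j\lambda^{a_j},\qquad \gcd(a_1,\dots,a_m)=1.
\end{equation}
By non-degeneracy the $|a_j|$ are non-zero and distinct. Fix the residue of $n$
modulo the orders of the $\omega_j$. Then $F_n=f(\lambda^n)$, where
\[
f(z)=A+\sum_{j=1}^m\bigl(b_jz^{a_j}+\overline{b_j}z^{-a_j}\bigr),
\qquad b_j=C_j\omega_j^n .
\]
By density, $f\ge0$ on the unit circle. There $f$ is bounded below away from
its zeros, and is comparable to $|z-\zeta|^e$ near a zero $\zeta$ of
multiplicity $e$. By Theorem~\ref{thm:powers}, the exponent $d$ is valid if, on
each residue class, every zero on the circle satisfies
\begin{equation}\label{eq:crit}
e\cdot\min\{\tau(\lambda,\zeta),\tau(\lambda,\zeta^2)\}\le d .
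\end{equation}

Cases 1--3 below prove Theorem~\ref{thm:five}. In them $m\le2$, and by
Lemma~\ref{lem:galois} both $\rho$ and $A$ are rational and
$C_j,\overline{C_j}\in\QQ(\lambda_j)$. Cases 4 and 5 prove
Theorem~\ref{thm:general}. In them $K_0$ denotes the field generated by $i$ and
the roots of $\uu$, which has degree at most $2\,k!$.

\paragraph{Case 1: $k\le5$ and $m=1$.}
By Lemma~\ref{lem:galois}, $\lambda_1$ is quadratic. Criticality means that
$A=2|C_1|$. So $F(z)=|C_1|\,|z-\zeta|^2$ on the circle, where
$\zeta=-A/(2C_1)\in\QQ(\lambda_1)$. As $\tau(\lambda_1,\zeta)=2$, the exponent
$4$ is valid. This is the only critical case at order at most $4$.

\paragraph{Case 2: $k\le5$, $m=2$ and $L=0$.}
Here $\TT$ is the full torus, and criticality means that $A=2|C_1|+2|C_2|$.
Thus
\[
F(z)=|C_1|\,|z_1-\zeta_1|^2+|C_2|\,|z_2-\zeta_2|^2,\qquad \zeta_j=-|C_j|/C_j .
\]
By Lemma~\ref{lem:galois}, $\lambda_1$ has degree at most $4$. Also
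$\zeta_1^2=\overline{C_1}/C_1\in\QQ(\lambda_1)$. Hence
$\tau(\lambda_1,\zeta_1^2)\le6$, and the exponent $12$ is valid.

\paragraph{Case 3: $k\le5$, $m=2$ and $L$ has rank $1$.}
We use~\eqref{eq:rankone}. As $|a_1|\ne|a_2|$, the numbers $\lambda_1$ and
$\lambda_2^{\pm1}$ have different heights and are not conjugate. By
Lemma~\ref{lem:galois} both $\lambda_j$ are quadratic. They have a common
non-real power, so they generate the same imaginary quadratic field $K$. Then
$K=\QQ(\lambda)$, and $f$ has coefficients in $K$.

Let $\zeta$ be a zero of $f$ on the circle. Its multiplicity $e$ is even. It is
at most $4$, by a Vandermonde determinant, because $f$ has five terms. Put
\[
U_j=b_j\zeta^{a_j}+\overline{b_j}\zeta^{-a_j},\qquad
V_j=b_j\zeta^{a_j}-\overline{b_j}\zeta^{-a_j},
\]
so that $V_j^2=U_j^2-4|b_j|^2$. The equations $f(\zeta)=f'(\zeta)=0$ read
\[
U_1+U_2=-A,\qquad a_1V_1+a_2V_2=0 .
\]

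$\bullet$ Suppose that $e=2$. Eliminating $U_2,V_1,V_2$ gives
\[
a_1^2\bigl(U_1^2-4|b_1|^2\bigr)=a_2^2\bigl((U_1+A)^2-4|b_2|^2\bigr).
\]
This is a quadratic equation for $U_1$ over $K$, since $a_1^2\ne a_2^2$. So
$K'=K(U_1,V_1)$ has degree at most $4$ over $K$. The field $K'$ contains $U_2$
and $V_2$, hence $\zeta^{a_1}$ and $\zeta^{a_2}$, hence $\zeta$. Therefore
$\tau(\lambda,\zeta)\le8$.

$\bullet$ Suppose that $e=4$. Applying $(z\,d/dz)^3$ to $f$ gives also
$a_1^3V_1+a_2^3V_2=0$, so $V_1=V_2=0$. Then
$\zeta^{2a_j}=\overline{b_j}/b_j\in K$ for both $j$. Hence $\zeta^2\in K$ and
$\tau(\lambda,\zeta^2)=2$.

In both situations~\eqref{eq:crit} holds with $d=16$. This completes the proof
of Theorem~\ref{thm:five}.

\paragraph{Case 4: $L$ has rank $m-1$.}
Let $a=\max_j|a_j|$. The Laurent polynomial $f$ has coefficients in $K_0$ and
has $2a$ zeros in $\CC^\times$. The conjugates of a zero $\zeta$ over $K_0$ are
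zeros of the same multiplicity, so $e\,[K_0(\zeta):K_0]\le2a$. Thus
$e\,\tau(\lambda,\zeta)\le4a[K_0:\QQ]\le8\,k!\,a$. Finally
$a=\max_jh(\lambda_j)/h(\lambda)=O_k(\|\uu\|)$, by Northcott's theorem.

\paragraph{Case 5: $L$ has rank at most $1$.}
Write $L=\ZZ\ell$, where possibly $\ell=0$, and let $J=\{j:\ell_j\ne0\}$. Let
$Z$ be the zero set of $F$ on $\TT$. Ouaknine and Worrell~\cite{OW} showed that
$Z$ is finite. We need two further facts, both uniform in $\ell$: a bound on
the degrees of the points of $Z$, and a bound on the order to which $F$
vanishes there.

Let $\zeta\in Z$. For $j\notin J$ the coordinate $z_j$ varies freely on $\TT$.
Since $\zeta$ is a minimum, $\zeta_j=-|C_j|/C_j$ for these $j$. Suppose that
$J\neq\emptyset$, and put $B=A/2-\sum_{j\notin J}|C_j|$. Then $-B$ is the
minimum on $\TT$ of $\sum_{j\in J}\re(C_jz_j)$. By non-degeneracy the
characters $z_j^{\pm1}$ of $\TT$ are non-trivial and distinct. So this function
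is non-zero and has mean zero, and $B>0$.

In angular coordinates the tangent space of $\TT$ is $\ell^\perp$. Hence there
is a real $\mu$ such that, for $j\in J$,
\[
\im(C_j\zeta_j)=\mu\ell_j,\qquad
\re(C_j\zeta_j)=\pm\sqrt{|C_j|^2-\mu^2\ell_j^2}.
\]
It follows that $\mu$ is a zero of
\[
\Phi(x)=\prod_{\text{signs}}
\Bigl(B+\sum_{j\in J}\pm\sqrt{|C_j|^2-x^2\ell_j^2}\Bigr).
\]
This is a polynomial over $K_0(B)$ of degree at most $2^m$. The functions $1$
and $\sqrt{t^2-x^2}$, for $t>0$, are linearly independent near $x=0$. As
$B\ne0$, no factor of $\Phi$ vanishes identically, so $\Phi\ne0$. Whether or
not $J$ is empty, we conclude that $Z$ is finite and that
$[K_0(\zeta_1):K_0]\le2^{2m+1}$.

Near $\zeta$, the set $\TT$ consists of the points
$\zeta e^{iy}=(\zeta_je^{iy_j})_j$ with $y\in\ell^\perp$ small. For $0<s<1$ let
\[
\varphi(s)=\min\{F(\zeta e^{iy}):y\in\ell^\perp,\ |y|=s\}.
\]
This is positive for small $s$, because $Z$ is finite. Regard $A$, the
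$C_j\zeta_j$ and $\ell\in\RR^m$ as free parameters. The functions $\varphi$
then form one family definable in $\RR_{\rm an}$. By Lemma~\ref{lem:miller}
there is an $e_m>0$, depending only on $m$, such that
$\varphi(s)\ge cs^{e_m}$ for some $c>0$ and all small $s$. By compactness,
\[
F(z)\ge c'\min_{\zeta\in Z}|z_1-\zeta_1|^{e_m}\qquad(z\in\TT)
\]
for some $c'>0$. By Theorem~\ref{thm:powers}, the exponent $2^{2m+3}k!\,e_m$ is
valid. This completes the proof of Theorem~\ref{thm:general}.

\subsection{Limits on the Exponent}
\label{sec:limits}

\begin{proposition}\label{prop:lower}
In Theorem~\ref{thm:five}, the number $16$ cannot be replaced by one smaller
than $4$, nor the number $4$ by one smaller than $2$.
\end{proposition}

\begin{proof}
Let $\lambda=(3+4i)/5$, which is not a root of unity, and let
\[
w_n=2\cdot5^n-(3+4i)^n-(3-4i)^n=5^n|\lambda^n-1|^2 .
\]
The sequences $w_n$ and $w_n^2$ are non-degenerate, of orders $3$ and $5$, and
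they diverge by Theorem~\ref{thm:powers}. By Dirichlet's theorem,
$|\lambda^n-1|\le2\pi/n$ infinitely often. For these $n$ we have
$w_n=O(5^n/n^2)$ and $w_n^2=O(25^n/n^4)$.
\end{proof}

We expect $4$ and $2$ to be the true values, but have not proved this. Either
value would imply that $\arg(\lambda)/\pi$ has irrationality exponent $2$,
whereas Theorem~\ref{thm:powers} gives only $3$. We also do not know whether
the exceptional family in Corollary~\ref{cor:eight} admits an absolute
exponent. From order $9$ on, $F$ can vanish along a curve that is not a coset;
see the example in~\cite[Section~1.2]{HJ}. Our method does not apply there.

\section{Powers on the Unit Circle}
\label{sec:powers}

Notation in this section and in the appendix is independent of the above. We
deduce Theorem~\ref{thm:powers} from the following statement, which is proved
in Appendix~\ref{app:det}. We write $\mathcal O_K$ for the ring of integers of
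a number field $K$, and $\sigma$ ranges over all embeddings $K\to\CC$.

\begin{proposition}\label{prop:system}
Let $\alpha_1=1$, and let $\alpha_2,\dots,\alpha_\nu\in K^\times$ be
multiplicatively independent. For each $\sigma$ fix complex numbers
$\ell_{\sigma j}$ with $\exp\ell_{\sigma j}=\sigma\alpha_j$, and real numbers
$c_{\sigma0},\dots,c_{\sigma\nu}$, such that
\[
c_{\sigma j}\le c_{\sigma0}\quad\text{for all }\sigma,j,\qquad
\sum_\sigma\sum_{j=0}^\nu c_{\sigma j}<0 .
\]
Let $C>0$. For all large $n$ there is no
$(q,p_1,\dots,p_\nu)\in\mathcal O_K^{\nu+1}$ with $qp_1\ne0$ and
\[
|\sigma q|\le Cn^{c_{\sigma0}},\qquad
|\sigma p_j-\ell_{\sigma j}\,\sigma q|\le Cn^{c_{\sigma j}}
\qquad\text{for all $\sigma$ and }1\le j\le\nu .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $\delta=[\QQ(\lambda):\QQ]\ge2$. Suppose that
$|\lambda^n-\zeta|\le n^{-\tau}$ for infinitely many $n$, with
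$\tau>\tau(\lambda,\zeta)$. Fix $\ell_1=2\pi i$ and a logarithm $\ell_2$ of
$\lambda$. Implied constants do not depend on $n$, and we write
$L_{\sigma j}=\sigma p_j-\ell_{\sigma j}\sigma q$.

\medskip\noindent\textbf{Case 1: $\lambda$ and $\zeta$ are multiplicatively
independent.}
Let $K=\QQ(\lambda,\zeta)$, $D=[K:\QQ]$ and $g=2D/\delta$, so that
$\tau>2D-g$. Fix a logarithm $\ell_3$ of $\zeta$. For each of our $n$ there is
an integer $b=O(n)$ with $b\ell_1+n\ell_2-\ell_3=O(n^{-\tau})$.

Take $(\alpha_1,\alpha_2,\alpha_3)=(1,\lambda,\zeta)$, and divide the
embeddings into three types. Type~I consists of the inclusion and its complex
conjugate, with $\ell_{\sigma j}=\ell_j$ and $\overline{\ell_j}$ respectively.
Type~II consists of the other $g-2$ embeddings with $\sigma\lambda=\lambda$ or
$\overline\lambda$. For these, $(\ell_{\sigma1},\ell_{\sigma2})$ is
$(\ell_1,\ell_2)$ or its conjugate, accordingly. The remaining $D-g$ embeddings
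have type~III. All logarithms not yet specified are chosen arbitrarily.

Define $x$ by $3Dx=4\tau+g+D$. For $(q,p_1,p_2)\in\mathcal O_K^3$ put
$p_3=bp_1+np_2$, and consider the inequalities
\[
\begin{array}{lll}
\text{I:}&|\sigma q|\le Cn^x,&|L_{\sigma1}|,|L_{\sigma2}|\le Cn^{x-\tau-1};\\
\text{II:}&|\sigma q|\le Cn^x,&|L_{\sigma1}|,|L_{\sigma2}|\le Cn^{x-1};\\
\text{III:}&|\sigma q|\le Cn^x,&|\sigma p_1|,|\sigma p_3|\le Cn^x.
\end{array}
\]
The three forms have determinant of modulus $1$ at types I and II, and $n$ at
type III. So the volume of this convex body is a constant multiple of $C^{3D}$
times $n$ to the power
\[
3Dx-4(\tau+1)-2(g-2)-(D-g)=0 .
\]
For a suitable constant $C$, Minkowski's theorem gives a non-zero solution. Now
\[
L_{\sigma3}=bL_{\sigma1}+nL_{\sigma2}
+(b\ell_{\sigma1}+n\ell_{\sigma2}-\ell_{\sigma3})\,\sigma q ,
\]
and the bracket is $O(n^{-\tau})$ at type I and $O(1)$ at type II. At type III
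we have $\sigma p_2=O(n^x)$. So the inequalities of
Proposition~\ref{prop:system} hold, with $(c_{\sigma0},\dots,c_{\sigma3})$
equal to
\[
(x,\,x-\tau-1,\,x-\tau-1,\,x-\tau),\qquad(x,\,x-1,\,x-1,\,x),\qquad(x,x,x,x)
\]
at the three types. These numbers add up to
$4Dx-6\tau-2g=\frac23(2D-g-\tau)<0$.

It remains to check that $qp_1\ne0$. We have
$\sum_\sigma c_{\sigma1}=(D-2\tau-2g)/3<0$. So for large $n$, an element
$y\in\mathcal O_K$ with $\sigma y=O(n^{c_{\sigma1}})$ for all $\sigma$ has norm
less than $1$ in modulus, and is zero. If $q=0$, this applies to $p_1$ and
$p_2$, which is impossible for a non-zero solution. If $p_1=0$, it applies to
$q$, which is impossible as just shown. We have contradicted
Proposition~\ref{prop:system}.

\medskip\noindent\textbf{Case 2: $\lambda$ and $\zeta$ are multiplicatively
dependent.}
Then $\zeta^s=\lambda^t$ for some integers $s\ge1$ and $t$, and
$|\lambda^{sn-t}-1|\le s|\lambda^n-\zeta|$. After renaming $n$, we have
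$b\ell_1+n\ell_2=O(n^{-\tau})$ for infinitely many $n$, with integers $b=O(n)$.
Also $\tau>2\delta-2\ge3\delta/2-1$.

Take $K=\QQ(\lambda)$ and $(\alpha_1,\alpha_2)=(1,\lambda)$, with type I as
before and all other embeddings of type III. Define $x$ by
$2\delta x=2\tau+2+\delta$, and put $p_1=ny$ and $p_2=-by$. Minkowski's theorem
gives a non-zero $(q,y)\in\mathcal O_K^2$ with $\sigma q=O(n^x)$ for all
$\sigma$, with $L_{\sigma1}=O(n^{x-\tau-1})$ at type~I, and with
$\sigma p_1=O(n^x)$ at type III. Indeed, the exponent of $n$ in the volume is
$2\delta x-2(\tau+1)-\delta=0$. Since
\[
bL_{\sigma1}+nL_{\sigma2}=-(b\ell_{\sigma1}+n\ell_{\sigma2})\,\sigma q ,
\]
we may take the exponents $(x,\,x-\tau-1,\,x-\tau-1)$ at type I. At type III we
may take $(x,x,x)$. Their sum is $3\delta/2-\tau-1<0$. Finally
$\sum_\sigma c_{\sigma1}=\delta/2-\tau-1<0$, so the norm argument above gives
$qp_1\ne0$. This again contradicts Proposition~\ref{prop:system}.
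\end{proof}

\appendix
\section{Complete Proofs of Section~\ref{sec:powers}}

\subsection{Interpolation}

The next lemma and its proof are those of~\cite[Section~2]{OAI}, adjusted to
allow centres with different $Y$-coordinates. A variant appears in~\cite{LJZ}.
The \emph{weighted degree} of $Y^kX_1^{a_1}\cdots X_m^{a_m}$ is
$w_0k+w\cdot a$, where $w=(w_1,\dots,w_m)$.

\begin{lemma}\label{lem:interp}
Let $m\ge2$ and $M\ge1$ be integers, and let $\theta,v,w_0$ be positive
rationals with
\[
\theta\le1-1/m,\qquad 3M\theta^mw_0\le v,\qquad w_0>2m(m+1)v .
\]
Let $w_1,\dots,w_m$ be positive integers, each larger than a bound that depends
only on these data and on its predecessors. Take $M$ distinct centres
$(y,x)\in\CC^\times\times\CC^m$, such that two centres with the same $y$ differ
in every other coordinate. For each centre, and each $(h,\beta)$ with
$vh+w\cdot\beta/\theta<H$, consider the functional
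\[
P\longmapsto[t^hu^\beta]\,P(ye^t,\,x_1+t+u_1,\dots,x_m+t+u_m).
\]
For arbitrarily large $H$, these functionals are linearly independent on the
polynomials of weighted degree at most $H$.
\end{lemma}

\begin{proof}
Put $v_0=v$, $v_i=w_i/\theta$, $\kappa=1/(2m+2)$ and $\varepsilon=\kappa/m$.
The commuting vector fields
\[
D_0=Y\partial_Y+\textstyle\sum_i\partial_{X_i},\qquad
D_i=\partial_{X_i}\quad(1\le i\le m)
\]
do not increase weighted degrees. At each centre they equal $\partial_t$ and
$\partial_{u_i}$. Give $t$ and $D_0$ the weight $v_0$, and give $u_i$ and $D_i$
the weight $v_i$. The \emph{order} of a polynomial at a centre is the least
weight in its expansion there.

\emph{An inequality for curves.}
Let $\Gamma\subset\CC^{m+1}$ be an irreducible curve. With $Q$ ranging over its
smooth projective model, put
\[
\deg\Gamma=\sum_Q\max_i\Bigl\{0,-\frac{\ord_QY}{w_0},
-\frac{\ord_QX_i}{w_i}\Bigr\},\qquad
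\mu_Q=\min_i\Bigl\{\frac{\ord_Qt}{v_0},\frac{\ord_Qu_i}{v_i}\Bigr\},
\]
where $\mu_Q$ is defined for $Q$ above a centre. We claim that
\begin{equation}\label{eq:curve}
\deg\Gamma\ge(1+\kappa)\sum_Q\mu_Q .
\end{equation}

Suppose not. We have $(1+2\kappa)^{m+1}M\theta^mw_0/v<e/3<1$. Counting
coefficients gives, for large $n$, a polynomial $G\ne0$ of weighted degree at
most $n$ and order at least $(1+2\kappa)n$ at every centre. A derivative
$D^\gamma G$ of weight at most $\kappa n$ has at least $(1+\kappa)n\sum\mu_Q$
zeros on $\Gamma$, and at most $n\deg\Gamma$ poles. So it vanishes on $\Gamma$.

For $0\le r\le m$, let $Z_r$ be the common zero set, in $Y\ne0$, of the
derivatives of $G$ of weight at most $r\varepsilon n$. Choose nested
irreducible components of the $Z_r$ that contain $\Gamma\cap\{Y\neq0\}$. Their
dimensions lie between $1$ and $m$, so some $Z$ is a component of both $Z_r$
and $Z_{r+1}$. Let $c$ be its codimension. Take any sets
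$A,B\subseteq\{0,\dots,m\}$ of size $c$ such that the coordinate fields indexed
by $A$, and likewise the $D_b$ with $b\in B$, span the normal space at a
general point of $Z$. Then
\begin{equation}\label{eq:mult}
\prod_{a\in A}w_a\le c!\,\varepsilon^{-c}\prod_{b\in B}v_b .
\end{equation}
To see this, slice through a general point of $Z$ by fixing the coordinates
outside $A$. Flowing from $Z$ along the $D_b$, $b\in B$, gives $c$ flow times,
which restrict to local coordinates on the slice. All derivatives of weight at
most $\varepsilon n$ of the equations of $Z_r$ vanish on $Z$. So these
equations lie in the ideal generated by the monomials of weight at least
$\varepsilon n$ in the flow times. Their isolated zero on the slice therefore
has length at least $(\varepsilon n)^c/(c!\prod_Bv_b)$. By the weighted
B\'ezout inequality, the length is at most $n^c/\prod_Aw_a$. This
proves~\eqref{eq:mult}, which is the multiplicity comparison
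of~\cite[Section~2.1]{OAI}.

We choose $w_i$ so large that~\eqref{eq:mult} fails whenever $i\in A\setminus B$
and neither set contains a larger index. This condition involves only $w_i$,
its predecessors and the fixed data.

If every $\partial_{X_i}$ is tangent to $Z$, then $Z$ is a hyperplane
$Y=\text{const}$. Then~\eqref{eq:mult} with $A=B=\{0\}$ gives
$w_0\le2m(m+1)v$, contrary to hypothesis. Otherwise let $i$ be the largest
index for which $\partial_{X_i}$ is not tangent. Some $A$ contains $i$, and no
$A$ or $B$ contains a larger index. So every $B$ contains $i$. The fields $D_b$
with $b\ne i$ span $\ker(dX_i-dY/Y)$, and they fail to span the normal space.
Hence $dX_i=dY/Y$ on $Z$. On a curve where $Y$ is non-constant, $dY/Y$ has a
non-zero residue, whereas $dX_i$ has none. So $Y$ and $X_i$ are constant on
$Z$, and hence on $\Gamma$.

It follows that $\Gamma$ meets only one centre, and that $t=0$ on $\Gamma$.
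Choose $X_l$ non-constant on $\Gamma$. Then $u_l=X_l-x_l$ has at most
$w_l\deg\Gamma$ poles, so $\sum\mu_Q\le\theta\deg\Gamma$. As
$(1+\kappa)\theta<1$, this proves~\eqref{eq:curve} after all.

\emph{From curves to coefficients.}
Choose an integer $R$ with all $R/w_a$ and $R/v_a$ integral, for $0\le a\le m$.
Let $V$ be the projective closure of $\CC^{m+1}$, embedded by the monomials of
weighted degree at most $R$. Let $I$ be the ideal sheaf that is trivial away
from the centres, and is generated in each completed local ring by $t^{R/v_0}$
and the $u_i^{R/v_i}$. Blow up $I$. Write $E$ for the exceptional divisor and
$\mathcal A$ for the pullback of $\mathcal O_V(1)$.

On the strict transform of a curve $\Gamma$ as above, $\mathcal A$ and $E$ have
degrees $R\deg\Gamma$ and $R\sum\mu_Q$. Curves at infinity miss $E$, and $-E$
is positive on contracted curves. By~\eqref{eq:curve}, the class
$\mathcal A-(1+\kappa)E$ is nef. Since $\mathcal A-\kappa'E$ is ample for small
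$\kappa'>0$, the class $\mathcal A-E$ is ample~\cite[Cor.~1.4.10]{Laz}. For
large $n$, the sheaf $\mathcal O(-nE)$ has direct image $I^n$ and no higher
direct images~\cite[Lemma~5.4.24]{Laz}. Serre vanishing therefore gives
$H^1(V,I^n(n))=0$. So the sections of $\mathcal O_V(n)$ realise all local data
modulo $I^n$. For large $n$ these sections are polynomials of weighted degree
at most $nR$. Elements of $I^n$ have order at least $nR$, so the lemma holds
with $H=nR$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:system}}
\label{app:det}

We estimate an interpolation determinant, as in~\cite{OAI}. To use a different
error for each logarithm, we expand it in $\nu$ successive steps.

Suppose that solutions exist for arbitrarily large $n$. After adding one small
positive number to all the $c_{\sigma j}$, we may assume that $C=1$ and that
$\log n$ takes arbitrarily large integer values. For each $\sigma$, sort the
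exponents as
\[
c_\sigma^{(1)}\le\dots\le c_\sigma^{(\nu+1)}=c_{\sigma0}.
\]
The total sum is negative, and $q$ has norm at least $1$ in modulus. Hence
\begin{equation}\label{eq:signs}
\sum_\sigma c_\sigma^{(1)}<0\le\sum_\sigma c_\sigma^{(\nu+1)} .
\end{equation}
Let $\Lambda\ge1$ bound all the differences
$c_\sigma^{(\nu+1)}-c_\sigma^{(1)}$.

\paragraph{Parameters.}
For a rational $\xi\in(0,1)$, put $\theta=A_0=\xi^{\nu+1}$ and $A_{\nu+1}=1$.
For $1\le r\le\nu$ take $0<A_r<\xi^{\nu+1-r}$. We choose $\xi$ close to $1$,
and then each $A_r$ close to its upper bound, so that
\begin{equation}\label{eq:eta}
-\eta:=\sum_\sigma\sum_{r=1}^{\nu+1}c_\sigma^{(r)}(A_r-A_{r-1})<0 .
\end{equation}
This is possible because at the upper bounds
$A_r-A_{r-1}=(1-\xi)\xi^{\nu+1-r}$, and the $c_\sigma^{(r)}$ have negative sum.
Constants implied by $O(\cdot)$ depend only on the data fixed so far.

Let $m$ be large, and put
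\[
S=\lfloor\xi^{-m}\rfloor,\qquad M=S^\nu,\qquad w_0=mS,\qquad v=3m .
\]
These satisfy the hypotheses of Lemma~\ref{lem:interp}, since
$S^{\nu+1}\theta^m\le1$. Next choose solutions $(q_i,p_{i1},\dots,p_{i\nu})$
for $n=e^{w_i}$, $1\le i\le m$. We require that $m^3\le w_1<\dots<w_m$ grow as
fast as the lemma demands. Finally $H$ will tend to infinity, and $o(\cdot)$
refers to this limit.

\paragraph{The determinant.}
For $s\in\{0,\dots,S-1\}^\nu$ put $\alpha^s=\prod_j\alpha_j^{s_j}$ and
$p_i\cdot s=\sum_jp_{ij}s_j$. If $\alpha^s=\alpha^{s'}$ and $s\neq s'$, then
$s$ and $s'$ differ only in their first entry. As $q_ip_{i1}\ne0$,
Lemma~\ref{lem:interp} applies to the centres
$(\alpha^s,(p_i\cdot s/q_i)_i)$. After rescaling each $X_i$ by $q_i$, it shows
that the \emph{rows}
\[
(s,h,\beta):\quad P\longmapsto
[t^hu^\beta]\,P\bigl(\alpha^se^t,\ (p_i\cdot s+q_it+u_i)_i\bigr),
\qquad vh+w\cdot\beta/\theta<H,
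\]
are linearly independent. Their number is
\[
J\sim\frac{S^\nu\theta^mH^{m+1}}{(m+1)!\,v\,w_1\cdots w_m}.
\]
Choose $J$ monomials $Y^kX^a$ of weighted degree at most $H$, the
\emph{columns}, on which the rows have a determinant $\Delta\ne0$. Then
$\Delta\in K$.

\paragraph{The lower bound.}
Let $G_i(t)$ be the Taylor polynomial of $\log(1+t)$ of degree
$T_i=\lfloor w_i/(\theta v)\rfloor$. The substitution
\[
t\mapsto\log(1+t),\qquad u_i\mapsto u_i+q_i\bigl(G_i(t)-\log(1+t)\bigr)
\]
changes each variable only by terms of larger weight. So it acts unipotently on
the rows, and does not change $\Delta$. The entries of the matrix are now
coefficients of
\[
\alpha^{ks}(1+t)^k\prod_i\bigl(p_i\cdot s+q_iG_i(t)+u_i\bigr)^{a_i}.
\]
Fix a positive integer $g$ with every $g\alpha_j$ integral. The column $Y^kX^a$
becomes integral when multiplied by
$g^{\nu Sk}\prod_i\operatorname{lcm}(1,\dots,T_i)^{a_i}$. We have $Sk\le H/m$,
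$\sum_ia_iT_i\le H/(\theta v)$ and $\operatorname{lcm}(1,\dots,T)\le4^T$. So
this factor is $e^{O(H/m)}$. Taking norms gives
\begin{equation}\label{eq:low}
\frac1J\sum_\sigma\log|\sigma\Delta|\ge-O(H/m).
\end{equation}

\paragraph{The upper bound.}
Fix $\sigma$, identify $K$ with its image, and drop $\sigma$ from the notation.
Put $\epsilon_{ij}=p_{ij}-\ell_jq_i$ and $\epsilon_j=(\epsilon_{ij})_i$.
Renumber the indices $j$ so that
\[
|\epsilon_{ij}|\le e^{c^{(j)}w_i},\qquad |q_i|\le e^{c^{(\nu+1)}w_i}.
\]
For a column $P$ let $f_P(z,u)=P(e^z,q_1z+u_1,\dots,q_mz+u_m)$. The row
$(s,h,\beta)$ gives the Taylor coefficient of index $(h,\beta)$ of $f_P$ at the
point $(\ell\cdot s,\sum_js_j\epsilon_j)$.

We form a layered graph, with the rows at level $0$ and the columns at level
$\nu+1$. For $1\le r\le\nu$, a vertex of level $r$ is a tuple
$(s_{r+1},\dots,s_\nu;b,\beta)$ with $b\ge0$ and $w\cdot\beta\le H$. It stands
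for the Taylor coefficient of index $(b,\beta)$ of $f_P$ at
$(0,\sum_{j>r}s_j\epsilon_j)$. Taylor's formula expresses the functionals of
each level through those of the next. So each matrix entry is a sum over paths
from its row to its column. A path is given by one integer $b\ge h$ and a chain
$\beta^0\le\beta^1\le\dots\le\beta^{\nu}\le a$, where $\beta^0$ belongs to the
row and $Y^kX^a$ is the column. Its value is
\[
\binom bh(\ell\cdot s)^{b-h}\cdot
\prod_{r=1}^\nu\binom{\beta^r}{\beta^{r-1}}
(s_r\epsilon_r)^{\beta^r-\beta^{r-1}}\cdot
\binom a{\beta^\nu}\,[z^b]\Bigl(e^{kz}\prod_i(q_iz)^{a_i-\beta^\nu_i}\Bigr).
\]

Choose $R=O(S)$ with $R\ge S$ and $R\ge2e^2\max(1,|\ell\cdot s|)$ for all $s$,
and apply Cauchy's estimate on $|z|=R$. We have $kR=O(H/m)$. Also
$|a|\le H/m^3$ and $\log R=O(m)$, so $(2^{\nu+1}R)^{|a|}=e^{O(H/m)}$. Put
$x_r=w\cdot\beta^r$ for $0\le r\le\nu$, and $x_{\nu+1}=w\cdot a$. The logarithm
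of the modulus of the value of the path is then at most
\begin{multline}\label{eq:path}
-2b+\sum_{r=1}^{\nu+1}c^{(r)}(x_r-x_{r-1})+O(H/m)\\
=-b+c^{(\nu+1)}x_{\nu+1}-c^{(1)}x_0
-\Bigl(b+\sum_{r=1}^\nu(c^{(r+1)}-c^{(r)})x_r\Bigr)+O(H/m).
\end{multline}
In particular all sums over paths converge absolutely. By the Cauchy--Binet
formula, $\Delta$ is a signed sum of products of values, taken over families of
$J$ \emph{vertex-disjoint} paths from the rows to the columns.

Call a vertex of level $r$, where $1\le r\le\nu$, \emph{low} if $b\le\Lambda H$
and $w\cdot\beta\le A_rH$. The number of these vertices, divided by $J$, tends
to
\[
\Lambda(m+1)\,v\,S^{-r}(A_r/\theta)^m\qquad(H\to\infty).
\]
Since $A_r/\theta<\xi^{-r}$, this is less than $1/m$ when $m$ is large. So in
each family, at most $\nu J/m$ paths meet a low vertex. Every other path has
either $b>\Lambda H$, or $x_r>A_rH$ for all $1\le r\le\nu$. In both cases the
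large bracket in~\eqref{eq:path} is at least
\[
H\sum_{r=1}^\nu(c^{(r+1)}-c^{(r)})A_r ,
\]
a quantity that lies between $0$ and $\Lambda H$. For the remaining paths the
bracket is non-negative.

The sum of $e^{-b}$ over all paths from a given row is bounded by a polynomial
in $H$. Let $\bar x_0\le\theta H$ and $\bar x_{\nu+1}\le H$ be the averages of
$x_0$ over the rows and of $x_{\nu+1}$ over the columns. They depend neither on
the family nor on $\sigma$. Summing over all families gives
\[
\frac{\log|\sigma\Delta|}{J}\le
c_\sigma^{(\nu+1)}\bar x_{\nu+1}-c_\sigma^{(1)}\bar x_0
-H\sum_{r=1}^\nu(c_\sigma^{(r+1)}-c_\sigma^{(r)})A_r+O(H/m)+o(H).
\]

Now sum over $\sigma$. By~\eqref{eq:signs}, we may replace $\bar x_{\nu+1}$ by
$H=A_{\nu+1}H$ and $\bar x_0$ by $\theta H=A_0H$. By~\eqref{eq:eta}, we obtain
\[
\frac1J\sum_\sigma\log|\sigma\Delta|\le-\eta H+O(H/m)+o(H).
\]
This contradicts~\eqref{eq:low} when first $m$, and then $H$, is large enough.
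\qed

\end{document}
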